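\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Hh}{\mathbb H}
\newcommand{\mr}{\mathcal R}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tphi}{\widetilde\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Sobolev $(p,q)$-extensions and reflections over Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a planar Jordan domain has the homogeneous Sobolev $(p,q)$-extension property exactly when the extension can be given by a reflection, for all $1\le q\le p\le\infty$ with $(p,q)\ne(\infty,1)$. We characterize these domains geometrically and identify them as the complements of the domains with the $(q',p')$-property.
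\end{abstract}

\section{Introduction}

Let $1\le q\le p\le\infty$, and regard planar domains as subsets of the sphere $\Sp$. We write $L^{1,p}(\Omega)$ for the space of locally integrable functions with gradient in $L^p(\Omega)$. We call $\Omega$ a \emph{homogeneous $(p,q)$-extension domain} if each $u\in L^{1,p}(\Omega)$ is the restriction of some $Eu\in W^{1,q}(\Sp)$ with
\begin{equation}\label{eq:ext}
\|\nabla Eu\|_{L^q(\Sp)}\le C\|\nabla u\|_{L^p(\Omega)}.
\end{equation}
With full Sobolev norms in place of gradient norms one gets the usual $(p,q)$-extension domains. The two notions agree when $\frac1q-\frac1p<\frac12$, and in particular when $p=q$; see \cite{KMZ}.

From now on $\Omega$ is a Jordan domain, $\Gamma=\partial\Omega$ and $\tO=\Sp\setminus\overline\Omega$. A \emph{reflection} over $\Gamma$ is a homeomorphism $\mr$ of $\Sp$ that fixes $\Gamma$ pointwise and interchanges $\Omega$ and $\tO$. It \emph{induces a $(p,q)$-extension from $\Omega$} if $\Gamma$ has area zero and one can take
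\[
Eu=u\ \text{ on }\Omega,\qquad Eu=u\circ\mr\ \text{ on }\tO
\]
in \eqref{eq:ext}. Gradient norms are the natural ones here. For such an operator, a bound in the full norms implies \eqref{eq:ext}, as one sees by testing with $\varepsilon\sin(u/\varepsilon)$ and $\varepsilon\cos(u/\varepsilon)$.

The case $p=q$ has a long history. For $p=2$, the Jordan extension domains are the quasidisks \cite{VGL}, and the reflection of Ahlfors \cite{Ahl} gives the extension. Curve conditions characterize the Jordan extension domains for $p>2$, by Shvartsman \cite{Shv}, and for $1\le p<2$, by Koskela, Rajala and Zhang \cite{KRZ,KRZ1}. Starting from these conditions, Koskela, Pankka and Zhang \cite{KPZ} built a reflection whenever $1<p=q<\infty$. They also posed the general problem of matching classes of Jordan curves with classes of reflections.

For $q<p$, reflections have been found for special domains. Gol'dshtein and Sitnikov \cite{GS} treated planar polynomial cusps, Koskela and Zhu \cite{KZ} treated polynomial cusps in $\R^n$, $n\ge3$, and Zhu \cite{Zhu} treated $L^p$-quasidisks. To our knowledge, neither a reflection theorem nor a geometric characterization was available for general Jordan domains. The construction in \cite{KPZ} uses that one side of $\Gamma$ is a John domain. This can fail for $q<p$, since the curve may then have cusps pointing both ways.

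In this paper, we settle both questions for an arbitrary Jordan curve. To state the results, we describe a point $x+iy$ of the upper half-plane $\Hh$ by the pair $(a,b)=(x-y,x+y)$. Let $I$ and $I'$ be disjoint closed dyadic intervals of equal length whose parents touch, with $I$ to the left of $I'$. The squares $W=I\times I'$ form a Whitney decomposition of $\Hh$.

Fix maps $\varphi:\Hh\to\Omega$ and $\tphi:\Hh\to\tO$, one conformal and one anticonformal, with $\varphi(\infty)=\tphi(\infty)=:\zeta_0$. Their boundary values induce the same order on $\Gamma\setminus\{\zeta_0\}$. We precompose $\varphi$ with a real translation so that
\begin{equation}\label{eq:generic}
\varphi(t)\ne\tphi(t')\quad\text{for all dyadic rationals }t,t'.
\end{equation}
The sets $S=\varphi(W)$ are the \emph{pieces} of $\Omega$, and the arcs $I_S=\varphi(I)$, $I'_S=\varphi(I')$ are the \emph{feet} of $S$. The pieces $Q$ of $\tO$ and their feet are defined in the same way by $\tphi$. We say that $Q$ and $S$ \emph{face each other}, and write $Q\sim S$, if
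\[
I_Q\cap I_S\ne\emptyset\quad\text{and}\quad I'_Q\cap I'_S\ne\emptyset .
\]
The diameter of a piece $P$ is denoted by $d_P$, and $r'$ is the conjugate exponent of $r$.

\begin{thm}\label{thm:main}
Let $\Omega$ be a Jordan domain, and let $1\le q\le p\le\infty$ with $(p,q)\ne(\infty,1)$. The following assertions are equivalent.\\
$(1)$ $\Omega$ is a homogeneous $(p,q)$-extension domain.\\
$(2)$ Some reflection over $\Gamma$ induces a $(p,q)$-extension from $\Omega$.\\
$(3)$ $\tO$ is a homogeneous $(q',p')$-extension domain.\\
$(4)$ The matrix $A$ given by
\begin{equation}\label{eq:matrix}
A_{QS}=d_Q^{\frac2q-1}\,d_S^{1-\frac2p}\ \text{ if }Q\sim S,\qquad A_{QS}=0\ \text{ otherwise},
\end{equation}
is bounded from $\ell^p$ to $\ell^q$.\\
The reflection in $(2)$ can be chosen to be an involution that is locally bi-Lipschitz off $\Gamma$ and also induces the extension in $(3)$.
\end{thm}

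No linearity is assumed in (1), while the operator in (2) is linear, positive and multiplicative. The theorem is special to the plane. By \cite{KZ}, the complement of a polynomial cusp in $\R^n$, $n\ge3$, is a $(p,p)$-extension domain for which no reflection works when $p>n-1$. For the excluded pair $(\infty,1)$ our proof shows that (4) implies the other three assertions, but we do not prove a converse.

For $p=\infty$, condition (4) says that the row sums of $A$ belong to $\ell^q$. For $q=1$, it says that the column sums belong to $\ell^{p'}$. For the remaining exponents it can also be expressed through the diameters alone. Let $N(P)$ be the finite set of pieces facing $P$. These lie along a hyperbolic geodesic, and we call each nonempty subset of some $N(P)$ a \emph{chain}. We put
\[
|E|_t=\sum_{P\in E}d_P^{2-t},\qquad \frac1\kappa=\frac1q-\frac1p .
\]
Thus $|E|_t$ is a discrete version of the length $\int\operatorname{dist}(z,\Gamma)^{1-t}\,ds$ used in \cite{KRZ,Shv}. For a chain $E$ in $\tO$ and a chain $F$ in $\Omega$, we define
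\begin{align*}
T(E)&=|E|_q^{-1/q'}\Big(\sum_S d_S^{2-p'}\,|E\cap N(S)|_q^{p'}\Big)^{1/p'},\\
T(F)&=|F|_{p'}^{-1/p}\Big(\sum_Q d_Q^{2-q}\,|F\cap N(Q)|_{p'}^{q}\Big)^{1/q}.
\end{align*}

\begin{thm}\label{thm:chain}
Let $1<q\le p<\infty$. A Jordan domain is a homogeneous $(p,q)$-extension domain if and only if there is a constant $C$ such that $\|(T(E_i))_i\|_{\ell^\kappa}\le C$ for every finite family of pairwise disjoint chains $E_i$ on either side of $\Gamma$.
\end{thm}

A notable feature of the cusps in \cite{KZ} is that one reflection serves a whole range of exponents. In the plane this happens for every Jordan domain. Let $\mathcal P(\Omega)$ be the set of points $(1/p,1/q)\ne(0,1)$ for which $\Omega$ is a homogeneous $(p,q)$-extension domain.

\begin{thm}\label{thm:many}
The set $\mathcal P(\Omega)$ is convex. For each countable subset of it, one reflection induces the extensions for all points in the convex hull of that subset. In particular, one reflection serves all interior points of $\mathcal P(\Omega)$ together with all its points with $p=q$.
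\end{thm}

Finally, recall that $\Omega$ is quasiconvex if any two of its points can be joined in $\Omega$ by a curve whose length is at most a fixed multiple of their distance. It was suggested in \cite{KPZ} that the reflection problem should be solvable for such domains. The case $p=q=\infty$ gives the solution.

\begin{thm}\label{thm:lip}
A Jordan domain $\Omega$ is quasiconvex if and only if there is a reflection over $\Gamma$ that is Lipschitz on $\tO$ and locally bi-Lipschitz off $\Gamma$.
\end{thm}

The proof of Theorem \ref{thm:main} has two parts. An extension operator controls only versions of $A$ whose entries carry signs, and we use planarity to show that the signs can be removed (Lemma \ref{lem:signs}). Conversely, a bound for $A$ tells us how to share the area of each piece among the pieces facing it, and we show that every such sharing is realized by a homeomorphism (Proposition \ref{prop:refl}). For the related problem of extending a boundary parametrization to a Sobolev homeomorphism of the disk, see \cite{KLZZ} and its references.

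\section{Preliminaries}

We write $A\ls B$ if $A\le CB$ with $C$ depending only on $\Omega$ and the exponents, and $A\approx B$ if $A\ls B\ls A$. When we work inside only one of $\Omega$ and $\tO$, we rotate the sphere so that this domain is bounded in $\R^2$, and we use the Euclidean metric. This changes our quantities by bounded factors.

The square in $\Hh$ that corresponds to a piece $P$ is denoted by $W_P$, and the length of its two dyadic intervals by $s_P$. If $a<b$ are not dyadic rationals and $(a,b)\in W_P$, then
\begin{equation}\label{eq:size}
s_P\ \text{is the length of the longest dyadic interval contained in }[a,b].
\end{equation}
On $W_P$ we have $s_P\le b-a\le4s_P$. Hence touching squares have comparable sizes. We write $|\varphi'|$ for $|D\varphi|$ also in the anticonformal case. The Koebe distortion theorem gives
\begin{equation}\label{eq:koebe}
\big|\nabla\log|\varphi'|(x+iy)\big|\ls 1/y,\qquad d_S\approx s_S|\varphi'|\ \text{ on }W_S,
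\end{equation}
and likewise for $\tphi$.

We will compare the two decompositions in the space
\[
X=\{(a,b):a,b\in\Gamma\setminus\{\zeta_0\},\ a<b\}.
\]
Each of $\varphi$ and $\tphi$ identifies $X$ with $\Hh$. The transition map is the Jerison--Kenig extension \cite{JK} of the welding homeomorphism. Set $\widehat P=I_P\times I'_P$. The rectangles $\widehat Q$ form a locally finite tiling of $X$, and so do the rectangles $\widehat S$. By \eqref{eq:generic}, their boundaries meet transversally and away from corners. Hence $Q\sim S$ exactly when $\widehat Q\cap\widehat S$ is a nondegenerate rectangle, which we call a \emph{cell}. Two cells with a common boundary segment have the same $Q$ or the same $S$. Therefore the bipartite graph defined by $\sim$ is connected.

Our first lemma allows us to work with continuous extensions.

\begin{lem}\label{lem:cont}
Let $1\le q\le\infty$ and $\varepsilon>0$. Suppose that $U\in W^{1,q}(\Sp)$ agrees on $\Omega$ with some $u\in C(\overline\Omega)$. Then there is a continuous $v\in W^{1,q}(\Sp)$ with $v=u$ on $\overline\Omega$ and $\|v-U\|_{W^{1,q}}\le\varepsilon$.
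\end{lem}

\begin{proof}
We may assume that $q<\infty$. Suppose first that $w\in W^{1,q}(\Sp)$ vanishes on $\Omega$. Every small circle centered at a point $\xi\in\Gamma$ meets $\Omega$ in a nonempty relatively open set. Integration along these circles gives
\[
\int_{B(\xi,r)}|w|^q\ls r^q\int_{B(\xi,r)}|\nabla w|^q .
\]
Let $\Gamma_r$ be the $r$-neighborhood of $\Gamma$. By a covering argument, $\int_{\Gamma_r}|w|^q\ls r^q\int_{\Gamma_{2r}}|\nabla w|^q$ for small $r$. Thus $w$, and hence $\nabla w$, vanishes almost everywhere on $\Gamma$. The same inequality then gives $r^{-q}\int_{\Gamma_r}|w|^q\to0$. By cutting $w$ off in $\Gamma_r$ and mollifying, we can therefore approximate it in $W^{1,q}$ by functions in $C_0^\infty(\tO)$, without increasing the supremum norm.

Extend $u$ continuously to $\Sp$, and choose smooth $w_k$ with $|w_k-u|\le2^{-k}$. Let $U_0=U$ and
\[
U_k=\min\{\max\{U,w_k-2^{-k}\},\,w_k+2^{-k}\},\qquad k\ge1 .
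\]
Then $U_k=u$ on $\Omega$, and $|U_k-u|\le2^{1-k}$ for $k\ge1$. Choose $\eta_k\in C_0^\infty(\tO)$ with $\|U_{k+1}-U_k-\eta_k\|_{W^{1,q}}\le2^{-k-1}\varepsilon$ and, for $k\ge1$, with $|\eta_k|\le2^{2-k}$. The function $v=u-\sum_k\eta_k$ is continuous and equals $u$ on $\overline\Omega$. Moreover, $v-U=\sum_k(U_{k+1}-U_k-\eta_k)$.
\end{proof}

For a reflection that is locally bi-Lipschitz off $\Gamma$, we set
\[
K_{p,q}(\mr)=\big\||D\mr|\,|J_\mr|^{-1/p}\big\|_{L^\kappa(\tO)} .
\]
This is the quantity that governs composition operators in the work of Ukhlov \cite{Ukh}. We need to know that its finiteness also takes care of the gluing along $\Gamma$.

\begin{prop}\label{prop:glue}
Let $1\le q\le p\le\infty$. Let $\mr$ be an involutive reflection, locally bi-Lipschitz off $\Gamma$, with $K_{p,q}(\mr)<\infty$. Then $\mr$ induces a $(p,q)$-extension from $\Omega$ and a $(q',p')$-extension from $\tO$.
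\end{prop}

\begin{proof}
In dimension two, $|D\mr|\circ\mr=|D\mr|/|J_\mr|$. A change of variables therefore shows that the norm of $|D\mr||J_\mr|^{-1/q'}$ in $L^\kappa(\Omega)$ equals $K_{p,q}(\mr)$. So the two claims are symmetric, and H\"older's inequality gives
\begin{equation}\label{eq:comp}
\begin{split}
\|\nabla(u\circ\mr)\|_{L^q(\tO)}&\le K_{p,q}(\mr)\|\nabla u\|_{L^p(\Omega)},\\
\|\nabla(v\circ\mr)\|_{L^{p'}(\Omega)}&\le K_{p,q}(\mr)\|\nabla v\|_{L^{q'}(\tO)}.
\end{split}
\end{equation}

Let $u\in L^{1,p}(\Omega)$. Define a $1$-form $\omega\in L^q(\Sp)$ as $du$ on $\Omega$, as $d(u\circ\mr)$ on $\tO$, and as zero on $\Gamma$. Since $\mr$ reverses orientation, every smooth function $\chi$ on $\Sp$ satisfies
\[
\int_{\Sp}\omega\wedge d\chi=\int_\Omega du\wedge d\chi_0,\qquad\text{where }\chi_0=\chi-\chi\circ\mr .
\]
The function $\chi_0$ is continuous and vanishes on $\Gamma$, and $\nabla\chi_0\in L^{p'}(\Omega)$ by \eqref{eq:comp}. The last integral vanishes if $\chi_0$ is replaced by the compactly supported function $(|\chi_0|-\varepsilon)_+\operatorname{sgn}\chi_0$. By dominated convergence it vanishes for $\chi_0$. Hence $\omega$ is closed, and $\omega=dU$ for some $U\in W^{1,q}(\Sp)$. We normalize $U$ so that $U=u$ on $\Omega$. Then $U=u\circ\mr+c(u)$ on $\tO$, where the constant $c(u)$ depends linearly on $u$.

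If $u$ vanishes near some point of $\Gamma$, then so do $u\circ\mr$ and $\omega$. Thus $U$ is constant near that point, and $c(u)=0$. By a partition of unity, every bounded $u$ is a sum of two such functions. By truncation, $c(u)=0$ for all $u$.

It remains to show that $\Gamma$ has area zero. Let $u$ be smooth on $\Sp$. The continuous function $u\circ\mr-u$ vanishes on $\Gamma$, so $u+(u\circ\mr-u)\one_{\tO}$ belongs to $W^{1,1}(\Sp)$. Its differential is $\omega+\one_\Gamma\,du$. Hence $\int_\Gamma du\wedge d\chi=0$ for all smooth $u$ and $\chi$. We conclude by taking $u$ and $\chi$ to be planar coordinates near $\Gamma$.
\end{proof}

\begin{defn}
A \emph{sharing} is a family of positive numbers $\alpha_{QS},\beta_{QS}$, indexed by the pairs $Q\sim S$, such that $\sum_S\alpha_{QS}\le1$ for each $Q$ and $\sum_Q\beta_{QS}\le1$ for each $S$.
\end{defn}

The next lemma is a form of Gagliardo's converse to the Schur test \cite{Gag}.

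\begin{lem}\label{lem:schur}
Let $1\le q\le p\le\infty$. If $A:\ell^p\to\ell^q$ is bounded, then there is a sharing with
\[
\big\|\big(A_{QS}\,\alpha_{QS}^{-1/q'}\beta_{QS}^{-1/p}\big)_{Q\sim S}\big\|_{\ell^\kappa}\le\|A\| .
\]
\end{lem}

\begin{proof}
If $p=\infty$ or $q=1$, we take $\alpha_{QS}=A_{QS}/\sum_{S'}A_{QS'}$ and $\beta_{QS}=A_{QS}/\sum_{Q'}A_{Q'S}$. The left side is then the $\ell^q$-norm of the row sums, or the $\ell^{p'}$-norm of the column sums, respectively.

Let $1<q\le p<\infty$, and restrict $A$ to a finite connected subgraph. Let the nonnegative unit vectors $f\in\ell^{q'}$ and $g\in\ell^p$ maximize $\sum A_{QS}f_Qg_S$, and let $M\le\|A\|$ be the maximum. Equality in H\"older's inequality gives
\[
\sum_SA_{QS}\,g_S=Mf_Q^{q'-1},\qquad\sum_QA_{QS}f_Q=Mg_S^{p-1}.
\]
By connectedness, all entries of $f$ and $g$ are positive. The numbers $m_{QS}=A_{QS}f_Qg_S/M$ add up to one. Put $\alpha_{QS}=m_{QS}f_Q^{-q'}$ and $\beta_{QS}=m_{QS}\,g_S^{-p}$. These have the required sums, and
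\[
A_{QS}\,\alpha_{QS}^{-1/q'}\beta_{QS}^{-1/p}=M\,m_{QS}^{1/\kappa}.
\]
Now exhaust the graph by such subgraphs, and pass to a subsequence along which all $\alpha_{QS}$ and $\beta_{QS}$ converge. The limits are positive because $\alpha_{QS}^{1/q'}\beta_{QS}^{1/p}\ge A_{QS}/\|A\|$. Fatou's lemma completes the proof.
\end{proof}

\section{Main Results}

We first construct the reflection. We then build the test functions that lead from \eqref{eq:ext} to the matrix $A$, and finally prove the four theorems.

\subsection{Reflection $\mr$ over $\partial\Omega$}

\begin{prop}\label{prop:refl}
For every sharing there is an involutive reflection $\mr$ over $\Gamma$, locally bi-Lipschitz off $\Gamma$, such that for all $1\le q\le p\le\infty$,
\[
K_{p,q}(\mr)\ls\big\|\big(d_Q^{\frac2q-1}d_S^{1-\frac2p}\,\alpha_{QS}^{-1/q'}\beta_{QS}^{-1/p}\big)_{Q\sim S}\big\|_{\ell^\kappa}.
\]
\end{prop}

\begin{proof}
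We call the corners of the cells \emph{vertices}. They divide the boundaries of the cells into \emph{edges}. A vertex on the boundary of $\widehat Q\cap\widehat S$ is a corner of a cell $\widehat Q_1\cap\widehat S_1$, where $\widehat Q_1$ meets $\widehat Q$ and $\widehat S_1$ meets $\widehat S$. So each cell has a bounded number of edges. We give $X$ a piecewise Euclidean metric in which every cell is a regular polygon with edges of length one.

We will construct a piecewise affine homeomorphism $F:X\to\Hh$ with $F(\widehat Q)=W_Q$ for all $Q$ and
\begin{equation}\label{eq:F}
|DF|\ls s_Q,\qquad|J_F|\gs s_Q^2\,\alpha_{QS}\qquad\text{on }\widehat Q\cap\widehat S .
\end{equation}

\emph{Step 1: layers.} For $k\in\mathbb Z$, let $\Sigma_k$ be the boundary of the union of all $\widehat S$ with $s_S\ge4^k$. Put $t=4^k$. By \eqref{eq:size}, in the coordinates given by $\varphi$ the set $\Sigma_k$ is the staircase with consecutive corners
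\[
\dots,\ (jt,(j+1)t),\ (jt,(j+2)t),\ ((j+1)t,(j+2)t),\ \dots
\]
On it $t\le b-a\le2t$, so the staircases are pairwise disjoint. Both coordinates are monotone along $\Sigma_k$. Together with \eqref{eq:generic}, this shows that $\Sigma_k\cap\widehat Q$ is either empty or a single arc that joins interior points of two different sides of $\widehat Q$ and otherwise lies in the interior.

These arcs cut $\widehat Q$ into closed topological disks, which we call \emph{layers}. Each layer $B$ consists of a bounded number of cells $\widehat Q\cap\widehat S$. Indeed, $s_S$ takes at most two values on $B$, and the arc of $\Gamma\setminus\{\zeta_0\}$ spanned by the feet of $S$ contains the gap between the feet of $Q$. Let $\alpha(B)$ be the sum of $\alpha_{QS}$ over the cells of $B$. Then $\sum_{B\subset\widehat Q}\alpha(B)\le1$.

\emph{Step 2: the boundaries of the squares.} Identify $\widehat Q$ with $W_Q$ by $\tphi$. The corners of the squares divide $\bigcup_Q\partial W_Q$ into segments. Each segment lies in two squares, and its length is comparable to their sizes. Each edge in the segment borders two layers $B$ and $B'$, and we give it the weight $\alpha(B)+\alpha(B')$. We add $1$ to the weights of the first and the last edge. The total weight of the segment is bounded, because each layer has a bounded number of edges.

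Let $F$ map the segment onto itself, preserving the order of its points, so that each edge goes affinely onto a subsegment of length proportional to its weight. Then the following hold.
\begin{itemize}
\item[(i)] The image of an edge in $\partial B\cap\partial\widehat Q$, where $B\subset\widehat Q$, has length $\gs s_Q\,\alpha(B)$.
\item[(ii)] If the image of a vertex in $\partial\widehat Q$ does not lie on a given side of $W_Q$, then its distance from the line containing that side is $\gs s_Q$.
\end{itemize}

\emph{Step 3: the staircases.} Let $F$ map each arc $\Sigma_k\cap\widehat Q$ onto the chord of $W_Q$ between the images of its endpoints, sending its edges affinely onto parts of equal length. The chords are pairwise disjoint, because the cyclic order of their endpoints has not changed. They cut $W_Q$ into convex polygons $B^*$, one for each layer $B$, and $F$ maps $\partial B$ homeomorphically onto $\partial B^*$.

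We claim that for every edge $e\subset\partial B$ there is a vertex $z\in\partial B$ such that $F(e)$ and $F(z)$ span a triangle of area $\gs s_Q^2\,\alpha(B)$. Suppose that $e\subset\partial\widehat Q$. Some extreme point of $B^*$ lies off the side of $W_Q$ containing $F(e)$, and the claim follows from (i) and (ii).

Otherwise $F(e)$ makes up a definite fraction of a chord $[x_1,x_2]$. Let $e'$ be the edge in $\partial B\cap\partial\widehat Q$ whose image ends at $x_1$. The point $x_2$ is not on the side containing $x_1$. By (i) and (ii), $F(e')$ and $x_2$ span a triangle of area $\gs s_Q^2\,\alpha(B)$. This triangle has the chord as a side, so the other endpoint of $e'$ serves as $z$.

\emph{Step 4: filling in.} Let $o$ be the mean of the images of the vertices in $\partial B$. The area of the triangle with base $F(e)$ is a nonnegative affine function of its apex in $B^*$, and the number of vertices is bounded. By Step 3, $F(e)$ and $o$ span a triangle of area $\gs s_Q^2\,\alpha(B)$ for every edge $e\subset\partial B$.

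There are only finitely many isometry types of layers. So $B$ admits a piecewise affine, uniformly bi-Lipschitz map onto a regular polygon which sends the edges in $\partial B$ isometrically onto its sides. We follow it by the map onto $B^*$ that sends the center to $o$, is affine on each triangle spanned by the center and a side, and matches $F$ on the boundary. The latter map has derivative $\ls s_Q$ and Jacobian $\gs s_Q^2\,\alpha(B)$ in absolute value. This defines $F$ on $B$ and gives \eqref{eq:F}.

\emph{Step 5: the reflection.} Let $G_1=\tphi\circ F:X\to\tO$. The same construction, with the two domains interchanged and with $\beta$ in place of $\alpha$, gives $G_2:X\to\Omega$. Write $J_i=|J_{G_i}|$. By \eqref{eq:koebe} and \eqref{eq:F}, on $\widehat Q\cap\widehat S$ we have
\[
|DG_1|\ls d_Q,\quad J_1\gs d_Q^2\,\alpha_{QS},\qquad|DG_2|\ls d_S,\quad J_2\gs d_S^2\,\beta_{QS}.
\]
Define $\mr=G_2\circ G_1^{-1}$ on $\tO$ and $\mr=G_1\circ G_2^{-1}$ on $\Omega$, and let $\mr$ be the identity on $\Gamma$. This is an involution, and it is locally bi-Lipschitz off $\Gamma$.

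To check continuity, let $z_n\in\tO$ tend to $\xi\in\Gamma$. There are pieces $Q_n\sim S_n$ with $z_n\in Q_n$ and $\mr(z_n)\in S_n$. Choose $(a_n,b_n)\in\widehat Q_n\cap\widehat S_n$. If $\xi\ne\zeta_0$, then $a_n$ and $b_n$ tend to $\xi$, and so $S_n$ shrinks to $\xi$. If $\xi=\zeta_0$, then $\max\{|a_n|,|b_n|\}\to\infty$ in the coordinates of $\tphi$, hence also in those of $\varphi$. Again $S_n$ shrinks to $\xi$. The other side is symmetric, so $\mr$ is a reflection.

Finally, $|D\mr|\circ G_1\le|DG_2||DG_1|/J_1$ and $|J_\mr|\circ G_1=J_2/J_1$. A change of variables gives
\[
K_{p,q}(\mr)\le\big\||DG_1|\,|DG_2|\,J_1^{-1/q'}J_2^{-1/p}\big\|_{L^\kappa(X)}.
\]
The cells have bounded area, and the estimate follows.
\end{proof}

\subsection{Laminations of $\partial\Omega$}

We write an open arc of $\Gamma\setminus\{\zeta_0\}$ as $\lambda=(\lambda^-,\lambda^+)$. Two arcs \emph{cross} if their four endpoints are distinct and alternate.

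\begin{defn}
A \emph{band} of mass $c$ is a family of arcs $\lambda_t$, $0<t<c$, such that $\lambda_t^-$ is strictly increasing and $\lambda_t^+$ is strictly decreasing. It carries the measure $dt$. A \emph{lamination} is a finite collection of bands in which no two arcs cross. For laminations $\mathcal L$ and $\mathcal M$, the product measure of the set of crossing pairs is denoted by $i(\mathcal L,\mathcal M)$.
\end{defn}

A \emph{signing} of $\mathcal L$ is a function $\epsilon:\mathcal L\to[-1,1]$ that is a step function of $t$ on each band. The function $\psi_\epsilon=\int_{\mathcal L}\epsilon(\lambda)\one_\lambda\,d\lambda$ is continuous and of bounded variation on $\Gamma$. For continuous $v$,
\begin{equation}\label{eq:stieltjes}
\int_\Gamma v\,d\psi_\epsilon=\int_{\mathcal L}\epsilon(\lambda)\big(v(\lambda^-)-v(\lambda^+)\big)\,d\lambda .
\end{equation}

The following lemma is the heart of the matter. The device of sorting crossing chords by their distance from a fixed chord comes from the coloring of circle graphs \cite{Gya}.

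\begin{lem}\label{lem:signs}
Any two laminations $\mathcal L$ and $\mathcal M$ have signings $\epsilon$ and $\delta$ such that
\[
i(\mathcal L,\mathcal M)\le10\int_\Gamma\psi_\delta\,d\psi_\epsilon .
\]
\end{lem}

\begin{proof}
Put $[\lambda,\mu]=\one_\mu(\lambda^-)-\one_\mu(\lambda^+)$. If the four endpoints are distinct, then $[\mu,\lambda]=-[\lambda,\mu]$, and this number is $\pm1$ for crossing arcs and $0$ otherwise. By \eqref{eq:stieltjes},
\[
\int_\Gamma\psi_\delta\,d\psi_\epsilon=\iint\epsilon(\lambda)\,\delta(\mu)\,[\lambda,\mu]\,d\lambda\,d\mu .
\]
Divide each band into $n$ parts of equal mass. Select one arc from each part, so that all endpoints of the selected arcs are distinct. The endpoints in a band move monotonically, so $[\lambda,\mu]$ is constant on all but $O(n)$ of the products of two parts.

It suffices to assign random numbers $\epsilon(\lambda),\delta(\mu)\in[-3,3]$ to the selected arcs so that
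\begin{equation}\label{eq:corr}
\mathbb E\big(\epsilon(\lambda)\delta(\mu)\big)=[\lambda,\mu]\quad\text{whenever $\lambda$ and $\mu$ cross.}
\end{equation}
Indeed, divide these numbers by $3$ and extend them as constants on the parts. The integral then has expectation $\frac19i(\mathcal L,\mathcal M)+O(1/n)$, and we take $n$ large. (If $i(\mathcal L,\mathcal M)=0$, there is nothing to prove.)

View $\Gamma$ as a circle and the selected arcs as chords. The graph of crossings is bipartite, and we treat its components separately. Given a component, add an auxiliary chord that crosses exactly one of its chords. The \emph{level} of a chord is its graph distance from the auxiliary one. The levels of crossing chords differ by exactly one.

For $k\ge0$, the endpoints of the chords of level at most $k$ cut the circle into \emph{$k$-gaps}. A chord of level $k+1$ crosses one of these chords, so its endpoints lie in different $k$-gaps. A chord of level $k+2$ misses their union, which is connected, so its endpoints lie in the same $k$-gap.

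Choose an independent random sign for every $k$ and every $k$-gap. Let $\xi_k(x)$ be the sign of the $k$-gap containing $x$. Define
\begin{align*}
\theta(\nu)&=\xi_k(\nu^-)-\xi_k(\nu^+)&&\text{if $\nu$ has level }k+1,\\
\tau(\nu)&=\pm\,\xi_k(\nu^-)&&\text{if $\nu$ has level }k+2,
\end{align*}
and let $\tau=0$ on level one. In the second line we take the plus sign if the arc $\nu$ lies in a $k$-gap, and the minus sign if its complementary arc does.

Let $\nu$ and $\nu'$ be crossing chords of levels $k+1$ and $k+2$, and let $G$ be the $k$-gap containing the endpoints of $\nu'$. One endpoint of $\nu$ lies in $G$ between the endpoints of $\nu'$, and the other lies outside $G$. Hence
\[
\mathbb E\big(\theta(\nu)\tau(\nu')\big)=\pm\big(\one_G(\nu^-)-\one_G(\nu^+)\big)=[\nu,\nu'].
\]
The products $\theta(\nu)\theta(\nu')$, $\tau(\nu)\theta(\nu')$ and $\tau(\nu)\tau(\nu')$ have mean zero, since their factors involve different indices $k$. Thus $\epsilon=\tau+\theta$ and $\delta=\tau-\theta$ satisfy \eqref{eq:corr}.
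\end{proof}

\begin{defn}
Let $D$ be $\Omega$ or $\tO$, and let $1\le r\le\infty$. A lamination has \emph{$r$-cost at most $M$ in $D$} if every signing $\epsilon$ has the following two properties.\\
{\rm(E)} $\psi_\epsilon$ has an extension $U\in C(\overline D)\cap W^{1,r}(D)$ with $\|\nabla U\|_{L^r(D)}\le M$.\\
{\rm(T)} $|\int_\Gamma v\,d\psi_\epsilon|\le M\|\nabla v\|_{L^{r'}(D)}$ for all $v\in C(\overline D)\cap W^{1,r'}(D)$.
\end{defn}

Let $P$ be a piece with $W_P=I\times I'$. Consider the three dyadic intervals of length $s_P$ that lie immediately to the left of $I$, immediately to the right of $I$, and immediately to the right of $I'$. We denote them, and also their images on $\Gamma$, by $L_P$, $G_P$ and $R_P$. If $Q\sim S$ and $(a,b)\in\widehat Q\cap\widehat S$, then
\begin{equation}\label{eq:order}
L_Q,\,L_S\ \le\ a\ \le\ G_Q,\,G_S\ \le\ b\ \le\ R_Q,\,R_S .
\end{equation}
Suppose that each of $L_P$, $G_P$, $R_P$ carries a probability measure without atoms. The band $\mathcal B_P^-$ consists of the arcs from the $t$-quantile on $L_P$ to the $(1-t)$-quantile on $G_P$, $0<t<1$. The band $\mathcal B_P^+$ is defined likewise from $G_P$ and $R_P$.

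We now choose these measures. The Cantor sets below are selected in the spirit of \cite{KNN}, and the coloring resembles the one used to embed hyperbolic space in a product of trees \cite{BS}.

\begin{lem}\label{lem:cantor}
Let $D$ be $\Omega$ or $\tO$, and let $1\le r<\infty$. One can choose the measures, and color the pieces of $D$ with finitely many colors, so that the following holds. Take finitely many pieces $P$ of one color, numbers $c_P>0$, and one of the two signs. Then the bands $\mathcal B_P^\pm$, rescaled to have mass $c_P$, form a lamination whose $r$-cost in $D$ is
\[
\ls\Big(\sum_Pc_P^r\,d_P^{2-r}\Big)^{1/r}.
\]
\end{lem}

\begin{proof}
We may take $D=\Omega$, and we work in $\Hh$. Put $\rho=|\varphi'|^{2/r-1}$, so that
\[
\|\nabla(\Psi\circ\varphi^{-1})\|_{L^r(\Omega)}=\|\rho\nabla\Psi\|_{L^r(\Hh)}.
\]
The function $\log\rho$ is harmonic, and $|\nabla\log\rho|\ls1/y$ by \eqref{eq:koebe}. Let $\eta=1/(4r)$. For a dyadic interval $J$, let $z_J$ be the point at height $|J|$ above its center.

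\emph{Step 1: good intervals.} Let $M(y)$ be the mean of $\log\rho(x+iy)$ over $x\in J$. Harmonicity gives $|M''(y)|\ls1/(|J|y)$, and we also have $|M'(|J|)|\ls1/|J|$. Integrating twice, we get $|M(y)-\log\rho(z_J)|\ls1$ for $0<y\le|J|$.

Divide $J$ into $2^m$ equal intervals $J'$. The numbers $\log_2(\rho(z_{J'})/\rho(z_J))$ have mean at most $C_0$, and each of them is at least $-C_0m$, with $C_0$ independent of $J$ and $m$. Call $J'$ \emph{good} if $\rho(z_{J'})\le2^{\eta m}\rho(z_J)$. The proportion $\vartheta$ of good intervals satisfies
\[
(1-\vartheta)\eta m-\vartheta C_0m\le C_0 .
\]
So $\vartheta\ge\eta/(2C_0+2\eta)$ for large $m$. We fix $m$ so large that every $J$ has at least $2^{(1-\eta)m}+13$ good subintervals.

\emph{Step 2: measures and colors.} Let $W_P=I\times I'$ with $I=[js,(j+1)s]$ and $s=s_P$. Call a dyadic interval $[it,(i+1)t]$ \emph{forbidden} if $i$ is congruent modulo $2^m$ to one of $j-6,\dots,j+6$. Start with unit mass on each of $L_P$, $G_P$, $R_P$. Repeatedly distribute the mass of an interval equally among its good subintervals that are not forbidden. In the limit we obtain three measures without atoms. Let $\sigma_P$ be their sum, and put $\rho_P=\rho(z_I)$.

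An interval $J$ kept at step $k$ has mass at most $2^{-(1-\eta)mk}$, and $\rho(z_J)\ls2^{\eta mk}\rho_P$. Hence, if $0<y\le8s$ and $\sigma_P([x-2y,x+2y])>0$, then
\begin{equation}\label{eq:frost}
\sigma_P([x-2y,x+2y])\ls(y/s)^{1-\eta},\qquad\rho(x+iy)\ls(s/y)^\eta\rho_P .
\end{equation}

The color of $P$ records $\log_2s$ modulo $m$, the index $j$ modulo $2^m$, and the number $\operatorname{dist}(I,I')/s\in\{1,2\}$. Let $P'\ne P$ have the same color, with $s_{P'}\le s_P$. Then the interval spanned by $L_{P'}$ and $R_{P'}$ misses the support of $\sigma_P$. For $s_{P'}<s_P$ this is due to the forbidden intervals, and for $s_{P'}=s_P$ the two indices differ by at least $2^m$. So no arc of $P'$ crosses an arc of $P$, and our bands form a lamination.

\emph{Step 3: the cost.} For a signing $\epsilon$ we have $\psi_\epsilon=\sum_Pc_P\psi_P$, where $|\psi_P|\le1$ and $|d\psi_P|\le\sigma_P$. The function $\psi_P$ is supported in the interval spanned by $L_P$ and $R_P$, whose length is at most $6s_P$. Fix a smooth function $\chi$ equal to $1$ on $[0,6]$ and to $0$ on $[8,\infty)$, and set
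\[
\Psi_P(x+iy)=\frac{\chi(y/s_P)}{2y}\int_{x-y}^{x+y}\psi_P(t)\,dt,\qquad\Psi=\sum_Pc_P\Psi_P .
\]
Then $\Psi\in C^1(\Hh)\cap C(\overline\Hh)$ has bounded support and boundary values $\psi_\epsilon$. Differentiation gives
\[
|\nabla\Psi_P(x+iy)|\ls y^{-1}\sigma_P([x-2y,x+2y]).
\]
This includes the term with $\chi'$, because $[x-2y,x+2y]$ contains the support of $\sigma_P$ wherever that term is nonzero.

Fix $k\ge0$ and consider the strip $2^{2-k}s_P<y\le2^{3-k}s_P$. By \eqref{eq:frost}, on this strip $\rho|\nabla\Psi_P|\ls2^{2\eta k}\rho_P/s_P$. Within the strip, $\nabla\Psi_P$ vanishes outside a rectangle of width $\ls s_P$ above $I$, which has area $\ls2^{-k}s_P^2$. For fixed $k$, these rectangles have bounded overlap as $P$ varies. Therefore
\[
\|\rho\nabla\Psi\|_{L^r(\Hh)}\ls\sum_{k\ge0}2^{2\eta k-k/r}\Big(\sum_Pc_P^r\,\rho_P^r\,s_P^{2-r}\Big)^{1/r}\ls\Big(\sum_Pc_P^r\,d_P^{2-r}\Big)^{1/r}.
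\]
This proves (E), with $U=\Psi\circ\varphi^{-1}$.

For (T), let $V=v\circ\varphi$. Stokes' formula on $\{y>h\}$ gives
\[
\Big|\int_\R V(x+ih)\,\partial_x\Psi(x+ih)\,dx\Big|\le\int_\Hh|\nabla V||\nabla\Psi|=\int_\Omega|\nabla v||\nabla U| .
\]
For small $h$, the function $\partial_x\Psi(\cdot+ih)$ is the convolution of $d\psi_\epsilon$ with $\frac1{2h}\one_{[-h,h]}$. We let $h\to0$ and apply H\"older's inequality.
\end{proof}

For $r=\infty$ we use straight lines instead. A \emph{horizontal crosscut} of $D$ is a component of the intersection of $D$ with a horizontal line. Unless it ends at $\zeta_0$, we identify it with the arc of $\Gamma\setminus\{\zeta_0\}$ between its endpoints. We measure a set of horizontal crosscuts by counting its members at height $y$ and integrating in $y$. Vertical crosscuts are treated in the same way. Let $\Lambda(\xi,\xi')$ be the total measure of the horizontal and vertical crosscuts that cross the arc between $\xi$ and $\xi'$.

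\begin{lem}\label{lem:cuts}
Let $D$ be $\Omega$ or $\tO$.\\
$(1)$ Up to a null set, the horizontal crosscuts of $D$ form an increasing union of laminations of $\infty$-cost $\ls1$ in $D$. The same holds for the vertical ones.\\
$(2)$ If $P$ is a piece of the other domain and $\xi_1\in L_P$, $\xi_2\in G_P$, $\xi_3\in R_P$, then
\[
\sum_{P'\in N(P)}d_{P'}\ls\Lambda(\xi_1,\xi_2)+\Lambda(\xi_2,\xi_3).
\]
\end{lem}

\begin{proof}
We may take $D=\Omega$.

(1) Choose vertical segments $e_1,e_2,\dots$ in $D$ so that every horizontal crosscut meets one of them. Since $D$ is simply connected, the heights of the crosscuts that meet two given segments form an interval. So the crosscuts that meet $e_j$ and no earlier segment pass through finitely many subsegments of $e_j$. Along one subsegment the closed crosscuts are pairwise disjoint, and the middle one of any three separates the other two. They form at most two bands, according to the side on which $\zeta_0$ lies. Distinct horizontal crosscuts do not cross, so finitely many of these bands form a lamination $\mathcal L$.

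Let $D_\lambda$ be the closed region bounded by the arc $\lambda$ and its crosscut, and put $U=\int_{\mathcal L}\epsilon(\lambda)\one_{D_\lambda}\,d\lambda$. By dominated convergence, $U$ is continuous on $\overline D$, and $U=\psi_\epsilon$ on $\Gamma$. In a small square inside $D$ it is a $1$-Lipschitz function of the height. This is (E). Property (T) follows from \eqref{eq:stieltjes} by integrating $|\nabla v|$ along the crosscuts.

(2) Let $x_j=\varphi^{-1}(\xi_j)$. Suppose that $x_3-x_2\ge x_2-x_1$; the other case is symmetric. Put $r_k=2^{-k}(x_3-x_2)$ and $\ell_k=r_k|\varphi'(x_2+ir_k)|$. By \eqref{eq:order}, the square of each $S\in N(P)$ contains a point $(a,b)$ with $x_1\le a\le x_2\le b\le x_3$. So $N(P)$ contains a bounded number of pieces with a given value of $s_S$, and \eqref{eq:koebe} gives
\[
\sum_{S\in N(P)}d_S\ls\sum_{k\ge1}\ell_k .
\]

Every curve from $\xi_2$ to $\xi_3$ in $\Omega$ has nonoverlapping subarcs $\gamma_k$, $k\ge1$, whose preimages traverse the half-annuli $r_{k+1}<|z-x_2|<r_k$. We have $\operatorname{diam}\gamma_k\gs\ell_k$. Indeed, the curves in $\Hh$ that join $\varphi^{-1}(\gamma_k)$ to the disk $B=B(x_2+3ir_k,r_k)$ have conformal modulus $\gs1$. By Koebe's theorem, $\operatorname{dist}(\gamma_k,\varphi(B))\gs\ell_k$. If $\operatorname{diam}\gamma_k/\ell_k$ were small, the images of these curves would have small modulus.

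Take an axis-parallel grid of mesh $h$ that misses $\xi_2$ and $\xi_3$. Consider the curves from $\xi_2$ to $\xi_3$ in $\Omega$ that meet the grid finitely many times, each time along a straight segment transversal to a single grid line. Such curves exist, since the grid misses a neighborhood of the endpoints. Choose one with the least number $n$ of crossings.

This curve crosses each crosscut contained in the grid at most once. Otherwise, take two consecutive crossings $z_1,z_2$ of one crosscut. The curve arrives at $z_1$ and leaves $z_2$ on the same side. Replace the part in between by a segment on that side, parallel and close to $[z_1,z_2]$. This segment crosses only grid lines that the removed part also crossed, so $n$ drops by at least two, a contradiction.

Hence at least $n$ crosscuts in the grid separate $\xi_2$ from $\xi_3$. For every $K$ we have $n\ge\sum_{k\le K}(\operatorname{diam}\gamma_k/(2h)-1)$. The number of separating crosscuts, averaged over the translates of the grid, equals $\Lambda(\xi_2,\xi_3)/h$. Letting $h\to0$ and then $K\to\infty$, we obtain $\Lambda(\xi_2,\xi_3)\gs\sum_k\ell_k$.
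\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (4). Lemma \ref{lem:schur} and Proposition \ref{prop:refl} give an involutive reflection, locally bi-Lipschitz off $\Gamma$, with $K_{p,q}(\mr)<\infty$. Proposition \ref{prop:glue} then gives (2), (3) and the final assertion. Clearly (2) implies (1). The matrix \eqref{eq:matrix} for the domain $\tO$ and the pair $(q',p')$ is the transpose of $A$. So it remains to prove that (1) implies (4); the same implication for $\tO$ shows that (3) implies (4).

Assume (1). Let $\mathcal L$ have $q'$-cost at most $M_1$ in $\tO$, and let $\mathcal M$ have $p$-cost at most $M_2$ in $\Omega$. Take the signings from Lemma \ref{lem:signs}. By (E), \eqref{eq:ext} and Lemma \ref{lem:cont}, the function $\psi_\delta$ has a continuous extension $v\in W^{1,q}(\Sp)$ with $\|\nabla v\|_{L^q}\ls M_2$. By (T),
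\begin{equation}\label{eq:inter}
i(\mathcal L,\mathcal M)\le10\int_\Gamma v\,d\psi_\epsilon\ls M_1M_2 .
\end{equation}

Let $f$ and $g$ be finitely supported nonnegative sequences, and put $c_Q=f_Q\,d_Q^{2/q-1}$ and $c_S=g_S\,d_S^{1-2/p}$. We must show that
\begin{equation}\label{eq:goal}
\sum_{Q\sim S}c_Q\,c_S\ls\|f\|_{\ell^{q'}}\|g\|_{\ell^p}.
\end{equation}

Suppose first that $q>1$ and $p<\infty$. Apply Lemma \ref{lem:cantor} in $\tO$ with $r=q'$ and in $\Omega$ with $r=p$. Let $Q\sim S$. By \eqref{eq:order}, almost every pair of arcs $(x_2,x_3)\in\mathcal B_Q^+$, $(y_1,y_2)\in\mathcal B_S^-$ with $x_2<y_2$ crosses. So does almost every pair $(x_1,x_2)\in\mathcal B_Q^-$, $(y_2,y_3)\in\mathcal B_S^+$ with $y_2<x_2$. In both cases $(x_2,y_2)$ is distributed according to the product of the measures on $G_Q$ and $G_S$. Hence
\[
i(\mathcal B_Q^+,\mathcal B_S^-)+i(\mathcal B_Q^-,\mathcal B_S^+)\ge1 .
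\]
For each color and sign, the bands of masses $c_Q$ form a lamination of $q'$-cost $\ls\|f\|_{\ell^{q'}}$ in $\tO$. Likewise, the bands of masses $c_S$ form laminations of $p$-cost $\ls\|g\|_{\ell^p}$ in $\Omega$. We sum \eqref{eq:inter} over the finitely many colors and signs and obtain \eqref{eq:goal}.

Next let $p=\infty$ and $q>1$. We keep the laminations in $\tO$, and we take $\mathcal M$ from Lemma \ref{lem:cuts}(1) with $D=\Omega$. By \eqref{eq:inter} and monotone convergence,
\[
\sum_Qc_Q\Big(\int_{\mathcal B_Q^-}+\int_{\mathcal B_Q^+}\Big)\Lambda(\lambda^-,\lambda^+)\,d\lambda\ls\|f\|_{\ell^{q'}}.
\]
The arc of $\mathcal B_Q^-$ with parameter $t$ ends where the arc of $\mathcal B_Q^+$ with parameter $1-t$ begins. So by Lemma \ref{lem:cuts}(2), the sum of the two integrals is $\gs\sum_{S\in N(Q)}d_S$. Since $c_S\le d_S\|g\|_{\ell^\infty}$, we get \eqref{eq:goal}.

The case $q=1$, $p<\infty$ is the same, with the crosscuts taken in $\tO$ and the bands of Lemma \ref{lem:cantor} taken in $\Omega$.
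\end{proof}

\subsection{Proof of Theorem \ref{thm:chain}}

Call a family of sets \emph{nested} if any two of its members are disjoint or one contains the other. We first split the relation $\sim$ into boundedly many nested parts.

\begin{lem}\label{lem:nested}
On any finite set of pieces, the relation $\sim$ is a union of at most twelve relations. Each of them has the form $Q\in D(S)$ with a nested family of sets $D(S)\subset N(S)$, or the form $S\in D(Q)$ with a nested family of sets $D(Q)\subset N(Q)$.
\end{lem}

\begin{proof}
Each corner of $\widehat Q$ lies in exactly one $\widehat S$. For each of the four positions of a corner, let $D(S)$ consist of those $Q$ whose corner in that position lies in $\widehat S$. These sets are pairwise disjoint. The corners of the $\widehat S$ give four more relations. If $Q\sim S$ and neither rectangle contains a corner of the other, then either
\begin{equation}\label{eq:plus}
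I_S\subset I_Q\quad\text{and}\quad I'_Q\subset I'_S,
\end{equation}
or the same holds with $Q$ and $S$ interchanged. By symmetry, it suffices to split \eqref{eq:plus} into two relations of the required form. For the rest of the proof, we call $Q$ and $S$ \emph{neighbors} if \eqref{eq:plus} holds, and we discard the pieces without neighbors.

Write $Q<Q_1$ if $I_Q\subset I_{Q_1}$ and $I'_Q$ precedes $I'_{Q_1}$. Write $S<S_1$ if $I'_S\subset I'_{S_1}$ and $I_{S_1}$ precedes $I_S$. By \eqref{eq:size}, the neighbors of each piece are totally ordered. The following two facts are immediate from \eqref{eq:plus}.
\begin{itemize}
\item[(a)] Let $P$ and $Y$ be neighbors. If $P_1\ge P$ is a neighbor of $Y$ and $Y_1\ge Y$ is a neighbor of $P$, then $P_1$ and $Y_1$ are neighbors.
\item[(b)] If $P\le P_1\le P_2$, then every common neighbor of $P$ and $P_2$ is a neighbor of $P_1$.
\end{itemize}

Let $\pi P$ be the largest neighbor of $P$. If $P$ and $Y$ are neighbors, then so are $\pi P$ and $\pi Y$, by (a). Hence
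\[
\pi^kP\le\pi^{k+1}Y\le\pi^{k+2}P,\qquad k\ge0 .
\]
So the sequence $\pi^kP$ eventually alternates between a piece of $\tO$ and a piece of $\Omega$. Let $n(P)$ be the first $k$ at which it reaches that piece of $\tO$. The displayed inequalities and parity show that $|n(P)-n(Y)|=1$ for neighbors. Also, $n(\pi P)=n(P)-1$ when $n(P)>0$. We need one more fact.
\begin{itemize}
\item[(c)] If $P\le P_1$ have a common neighbor, then $n(P_1)\le n(P)$.
\end{itemize}
Indeed, $P_1$ is a neighbor of $\pi P$ by (a). This proves (c) when $n(P)>0$. If $n(P)=0$, then $P_1\le\pi^2P=P$.

Let $D(P)$ be the set of neighbors $Y$ of $P$ with $n(Y)=n(P)-1$. Every pair of neighbors satisfies $Q\in D(S)$ or $S\in D(Q)$. It remains to show that these sets are nested.

Suppose that $Y\in D(P)\cap D(P_1)$, with $P\le P_1$, and let $Z\in D(P)$. Since $n(P)=n(P_1)$, it suffices to show that $Z$ is a neighbor of $P_1$. If $Z\ge Y$, this follows from (a). Let $Z<Y$. Then $n(Z)=n(Y)>0$, because $Z$ and $Y$ are distinct and their sequences reach the same piece. Thus $n(\pi Z)=n(P_1)-2$. By (a), $\pi Z$ is a neighbor of $Y$, so it is comparable with $P_1$. By (c), we must have $P_1\le\pi Z$. Now (b), applied to $P\le P_1\le\pi Z$, shows that $Z$ is a neighbor of $P_1$.
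\end{proof}

The remaining argument follows the pattern of the testing theorems of Sawyer \cite{Saw} and of H\"anninen, Hyt\"onen and Li \cite{HHL}.

\begin{proof}[Proof of Theorem \ref{thm:chain}]
By Theorem \ref{thm:main}, we have to compare the chain condition with the boundedness of $A$. Regard $|\cdot|_q$ as a measure on the set of pieces of $\tO$, and write $\int_Ef=\sum_{Q\in E}f_Q\,d_Q^{2-q}$. After a rescaling of the sequences, the boundedness of the transpose of $A$ from $\ell^{q'}$ to $\ell^{p'}$ reads
\begin{equation}\label{eq:weighted}
\Big(\sum_Sd_S^{2-p'}\Big(\int_{N(S)}f\Big)^{p'}\Big)^{1/p'}\ls\Big(\int f^{q'}\Big)^{1/q'},\qquad f\ge0 .
\end{equation}

Assume \eqref{eq:weighted}, and let $E_i$ be disjoint chains in $\tO$. Take $f=\sum_ic_i|E_i|_q^{-1/q'}\one_{E_i}$ with $c_i\ge0$. Since $(\sum x_i)^{p'}\ge\sum x_i^{p'}$ for $x_i\ge0$, we get $\|(c_iT(E_i))\|_{\ell^{p'}}\ls\|c\|_{\ell^{q'}}$. As $1/p'-1/q'=1/\kappa$, this gives $\|(T(E_i))\|_{\ell^\kappa}\ls1$. Chains in $\Omega$ are treated in the same way, using $A$ in place of its transpose.

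Conversely, assume the chain condition. By Lemma \ref{lem:nested} and symmetry, it suffices to prove \eqref{eq:weighted} with the sets $N(S)$ replaced by a finite nested family of nonempty sets $D(S)\subset N(S)$. For $k\in\mathbb Z$, let $D_{k,j}$ be the maximal members of this family on which the mean of $f$ exceeds $2^k$. Put
\[
O_k=\bigcup_jD_{k,j},\qquad E_{k,j}=D_{k,j}\setminus O_{k+2}.
\]
The nonempty sets $E_{k,j}$ with $k$ of a fixed parity are pairwise disjoint chains. Since $q'>1$, Doob's maximal inequality gives $\sum_k2^{kq'}|O_k|_q\ls\int f^{q'}$.

Let $S$ satisfy $\int_{D(S)}f>0$, and let $k$ be the largest integer such that $D(S)\subset D_{k,j}$ for some $j$. The mean of $f$ on $D(S)$ is at most $2^{k+1}$, and every $D_{k+2,i}$ that meets $D(S)$ is contained in it. Hence $|D(S)\cap O_{k+2}|_q\le\frac12|D(S)|_q$, and so
\[
\int_{D(S)}f\le2^{k+2}\,|E_{k,j}\cap N(S)|_q .
\]
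We sum over $S$ and use H\"older's inequality to obtain
\begin{align*}
\sum_Sd_S^{2-p'}\Big(\int_{D(S)}f\Big)^{p'}&\ls\sum_{k,j}\big(2^k|E_{k,j}|_q^{1/q'}\,T(E_{k,j})\big)^{p'}\\
&\le\big\|(T(E_{k,j}))\big\|_{\ell^\kappa}^{p'}\Big(\sum_k2^{kq'}|O_k|_q\Big)^{p'/q'}\ls\Big(\int f^{q'}\Big)^{p'/q'}.
\end{align*}
This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $(1/p_k,1/q_k)\in\mathcal P(\Omega)$ for $k\ge1$. For each $k$, Theorem \ref{thm:main} and Lemma \ref{lem:schur} provide a sharing $(\alpha^k,\beta^k)$. Then $\alpha=\sum_k2^{-k}\alpha^k$ and $\beta=\sum_k2^{-k}\beta^k$ form a sharing. The corresponding reflection in Proposition \ref{prop:refl} has $K_{p_k,q_k}(\mr)<\infty$ for every $k$.

By H\"older's inequality, $\log K_{p,q}(\mr)$ is a convex function of $(1/p,1/q)$. So Proposition \ref{prop:glue} applies at every point of the convex hull of our sequence. This hull does not contain $(0,1)$, which is an extreme point of the triangle $0\le1/p\le1/q\le1$. In particular, $\mathcal P(\Omega)$ is convex. Its interior and its intersection with the diagonal are each the convex hull of a countable set, and the last assertion follows.
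\end{proof}

\subsection{Proof of Theorem \ref{thm:lip}}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
If $\Omega$ is quasiconvex, then each $u\in L^{1,\infty}(\Omega)$ is Lipschitz with constant $\ls\|\nabla u\|_{L^\infty}$. By McShane's theorem, $\Omega$ is a homogeneous $(\infty,\infty)$-extension domain. Take the reflection from Theorem \ref{thm:main}, and apply the induced extension to the three coordinate functions of $\Sp\subset\R^3$. The extensions are Lipschitz on $\Sp$, so $\mr$ is Lipschitz on $\tO$.

Conversely, let $\mr$ be as in the theorem. We redefine it on $\Omega$ as the inverse of $\mr|_{\tO}$, so that it becomes an involution. Since $K_{\infty,\infty}(\mr)<\infty$, Proposition \ref{prop:glue} gives \eqref{eq:ext} with $p=q=\infty$. Apply this to the inner distance in $\Omega$ from an arbitrary point. These functions are then uniformly Lipschitz, which means that $\Omega$ is quasiconvex.
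\end{proof}

\end{document}
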